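# Dévissage for Witt groups without the Cohen–Macaulay hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dévissage theorem of Mandal and Sane expresses Witt groups of perfect complexes with finite length homology in terms of modules. It requires a Cohen–Macaulay ring. We prove a dévissage theorem for every Noetherian local ring containing 1/2, using the exact category of free complexes whose length is the dimension. It extends to schemes, to arbitrary closed supports and to higher Grothendieck–Witt theory, and we determine exactly when the underlying derived equivalence holds. We also compute all four Witt groups with support for isolated complex surface singularities, and we answer negatively the question of Mandal and Sane on the comparison with coherent Witt groups.

## 1. Introduction

Whenever Witt or Grothendieck–Witt groups occur, 2 is assumed invertible. For an exact category with duality $\mathcal E$, we write $W^\pm(\mathcal E)$ for the classical Witt groups of symmetric and skew-symmetric forms. We write $W^n(\mathcal E)$ for Balmer's 4-periodic Witt groups of $D^b(\mathcal E)$.

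### 1.1. Known results

Let $(A,\mathfrak m,k)$ be a Noetherian local ring of dimension $d$. Let $D_{\mathfrak m}$ be the category of perfect complexes with finite length homology, and let $W^n_{\mathfrak m}(A)$ be its Witt groups. Let $\mathcal A$ be the category of modules of finite length and finite projective dimension.

* For regular $A$, Balmer and Walter [BW] proved that $W^d_{\mathfrak m}(A)\cong W(k)$ and that the other three groups vanish. Gille [Gi] proved the same for the coherent Witt groups $\widetilde W^n_{\mathfrak m}(A)$ of a Gorenstein ring.
* For Cohen–Macaulay $A$ with $d\ge2$, Mandal and Sane [MS] considered the complexes with homology in $\mathcal A$. This subcategory of $D_{\mathfrak m}$ need not be triangulated. They proved that its Witt groups in degrees $d,\dots,d+3$ are $W^+(\mathcal A),0,W^-(\mathcal A),0$. They asked whether these agree with the coherent groups when $A$ is Gorenstein.
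* Sanders and Sane [SS] proved that $D^b(\mathcal A)\simeq D_{\mathfrak m}$ **if and only if** $A$ is Cohen–Macaulay. In that case $W^n(\mathcal A)\cong W^{n+d}_{\mathfrak m}(A)$. Otherwise $\mathcal A=0$.
* Versions for schemes are due to Hiranouchi and Mochizuki [HM] (regular immersions, in $K$-theory) and to Mandal [M1, M2] (the grade filtration and complete intersections). Krishnamoorthy and Sane [KS] give a general sufficient condition, which covers perfect ideals in characteristic $p$. The hermitian results in these papers use modules whose projective dimension equals their grade.
* Without depth assumptions, Foxby and Halvorsen [FH] proved that the single group $K_0(D_{\mathfrak m})$ can be computed from complexes of length $d$. See also Dugger [Du].

### 1.2. New results

Let $X$ be a Noetherian scheme on which every coherent sheaf is a quotient of a vector bundle. Let $\Phi$ be a family of supports, that is, a nonempty set of closed subsets stable under finite unions and passage to closed subsets. Write $\mathcal V$ for the category of vector bundles and $D=D^b(\mathcal V)$. Let $D_\Phi\subset D$ consist of the complexes whose homology has support in $\Phi$.

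Fix $c\ge0$. A **short complex** is a complex of vector bundles
$$0\to S_c\to\cdots\to S_0\to0$$
that lies in $D_\Phi$. Short complexes, chain maps and degreewise exact sequences form an exact category $\mathcal S=\mathcal S^c_\Phi$. We do not pass to homotopy classes. For a line bundle $L$, this category has the duality
$$S^\#=\mathcal Hom(S,L[c]),\qquad (S^\#)_j=\mathcal Hom(S_{c-j},L).$$

**Theorem A.** *Let $(A,\mathfrak m)$ be any Noetherian local ring containing $1/2$, and let $c\ge\dim A$. Put $i=c$ if $\varepsilon=+$, and $i=c+2$ if $\varepsilon=-$. The natural map*
$$W^\varepsilon(\mathcal S^c_{\mathfrak m})\longrightarrow W^i_{\mathfrak m}(A)$$
*is an isomorphism if $i\not\equiv1\pmod 4$. If $i\equiv 1\pmod 4$, it is surjective, and its kernel is generated by the forms on contractible complexes concentrated in the two middle degrees.*

Taking $c=d$ gives dévissage with no hypothesis on depth or dimension. Taking $c=d+1$ describes the other two groups. The quotient is necessary: for a discrete valuation ring with fraction field $K$ and $c=1$, the theorem is the classical isomorphism $W(K)/W(A)\cong W(k)$.

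For $1\le j\le c$, let $\Delta_jV$ be the complex $V\xrightarrow{1}V$ in degrees $j,j-1$. Let $\mathcal N\subset D^b(\mathcal S)$ be the triangulated subcategory generated by these objects.

**Theorem B.** *The following are equivalent.*

* (a) *Every coherent sheaf with support in $\Phi$ is a quotient of $H_0(S)$ for some $S\in\mathcal S$.*
* (b) *The total complex functor $\operatorname{Tot}:D^b(\mathcal S)\to D_\Phi$ is essentially surjective.*
* (c) *$\operatorname{Tot}$ induces an equivalence $D^b(\mathcal S)/\mathcal N\simeq D_\Phi$.*

*They hold if $X$ has an ample line bundle and $\Phi$ consists of the closed sets of codimension at least $c$. They also hold if $\Phi$ consists of the closed subsets of $Z=V(I)$, in each of these cases:*

1. *$Z$ is regularly embedded of codimension at most $c$;*
2. *$Z$ is the zero locus of an arbitrary section of a vector bundle of rank at most $c$;*
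3. *$X$ is an $\mathbb F_p$-scheme and $\mathcal O_X/I$ locally has projective dimension at most $c$.*

Every closed subset satisfies case 2 for some $c$. When the depth along $\Phi$ is at least $c$, we recover dévissage to modules, with a necessary and sufficient condition (Corollary 4.2).

**Theorem C.** *Assume the conditions of Theorem B.*

1. *There is an equivalence $K(\mathcal S)\simeq K(X)^c\times K(D_\Phi)$.*
2. *If $c$ is even, then for every $n$,*
$$W^n(\mathcal S)\cong W^{n+c}_\Phi(X,L),\qquad GW^{[n]}(\mathcal S)\simeq K(X)^{c/2}\times GW^{[n+c]}_\Phi(X,L).$$
3. *If $c$ is odd, there is a long exact sequence*
$$\cdots\to W^{n+c-1}(X,L)\to W^n(\mathcal S)\to W^{n+c}_\Phi(X,L)\to W^{n+c}(X,L)\to\cdots$$
*in which $W_\Phi\to W$ forgets supports. For even $n$, the kernel of $W^n(\mathcal S)\to W^{n+c}_\Phi(X,L)$ is generated by forms on the complexes $\Delta_{(c+1)/2}V$.*

Here $K$ is connective $K$-theory, $GW$ is the spectrum of [Sch], and the subscript $\Phi$ denotes invariants of $D_\Phi$.

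For Gorenstein $A$, let $\kappa^n:W^n_{\mathfrak m}(A)\to\widetilde W^n_{\mathfrak m}(A)$ be the comparison map. Failures of dévissage on singular schemes have been observed before; see [KSW], which treats a nodal curve. The next theorem gives a complete calculation for isolated complex surface singularities, and normal counterexamples in every degree.

**Theorem D.**

1. *Let $A$ be the local ring of a reduced complex algebraic surface, of pure dimension two, at an isolated singular point with link $\Lambda$. With $\mathbb Z/2$ coefficients, there are isomorphisms of abstract groups*
$$W^0_{\mathfrak m}(A)\cong\widetilde H^0(\Lambda)\oplus H^1(\Lambda),\quad W^1_{\mathfrak m}(A)\cong H^2(\Lambda),\quad W^2_{\mathfrak m}(A)\cong H^3(\Lambda),\quad W^3_{\mathfrak m}(A)=0.$$
*If $A$ is Gorenstein, then $\kappa^2$ is an isomorphism and $W^-(\mathcal A)\cong H^1(\Lambda)$. Thus the groups of Mandal and Sane agree with the coherent groups exactly when $\Lambda$ is a mod 2 homology sphere.*
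2. *Suppose that $j\in\{2,3\}$ and $d\ge2$, or $j=1$ and $d\ge3$, or $j=0$ and $d\ge4$. Then there is a normal Gorenstein complex singularity of dimension $d$ for which $\kappa^{d+j}$ is not injective.*

In particular, the vanishing of the odd groups in [MS] does not extend to $D_{\mathfrak m}$.

For an example that is not Cohen–Macaulay, take two planes in $\mathbb C^4$ meeting in a point. Here $\mathcal A=0$, whereas Theorems A and D give $W^+(\mathcal S^2_{\mathfrak m})\cong(\mathbb Z/2)^2$ and $W^-(\mathcal S^2_{\mathfrak m})\cong\mathbb Z/2$.

The idea of shortening a complex by mapping a Koszul complex to it is due to Foxby; see [FH, SS]. The name "short complex" is borrowed from [IMW]. Our main step is to embed $D^b(\mathcal S)$ fully faithfully in the derived category of the exact category of *all* complexes of length $c$.

## 2. Conventions and quoted results

Complexes are indexed homologically. A *deflation* is an admissible epimorphism. A morphism $g:S\to Y$ is *killed by a deflation* if $gp=0$ for some deflation $p:S'\to S$. We regard $D$ as a full subcategory of $D^b(\operatorname{Coh}X)$.

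Each exact category $\mathcal E$ below is a full subcategory of an abelian category, closed under extensions, summands and kernels of epimorphisms. We use two elementary facts.

**(T1)** If a bounded complex over $\mathcal E$ is exact in degrees $<a$, then its truncation $\tau_{\ge a}$ is again a complex over $\mathcal E$. In particular, a complex is zero in $D^b(\mathcal E)$ exactly when it is exact.

Moreover, if $S\in\mathcal E$ and $Y$ is exact in degrees $\le0$, then every $S\to Y$ in $D^b(\mathcal E)$ is killed by a deflation. Indeed, truncate $Y$ to degrees $\ge1$ and represent the morphism as $S\xleftarrow{\sim}E\to Y$ with $E$ in degrees $\ge0$. The deflation $E_0\to S$ kills it.

**(T2)** Let $G$ be a bounded complex of vector bundles with $H_i(G\otimes k(x))=0$ for all $x\in X$ and all $i\notin[a,b]$. Then $\tau_{\le b}\tau_{\ge a}G$ is a complex of vector bundles quasi-isomorphic to $G$. To see this, split $G$ over each local ring into a minimal complex and a contractible one.

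Our triangulated categories come from dg categories of complexes with weak equivalences. We quote the following results about such a category $\mathcal T$ with duality.

**(W1)** [B2] We have $W^+(\mathcal E)\cong W^0(\mathcal E)$ and $W^-(\mathcal E)\cong W^2(\mathcal E)$. For a local ring $A$, we have $W^n(A)=0$ unless $4\mid n$.

**(W2)** *Localization* [B1; Sch, §6]. A thick subcategory $\mathcal T'$ stable under duality gives a natural long exact sequence
$$\cdots\to W^n(\mathcal T')\to W^n(\mathcal T)\to W^n(\mathcal T/\mathcal T')\to W^{n+1}(\mathcal T')\to\cdots.$$
It also gives fibre sequences of $GW^{[n]}$ and $K$ spectra. The boundary map takes the cone of a symmetric lift of a form.

**(W3)** *Additivity* [Sch, §6]. Let $\mathcal L$ be a triangulated subcategory such that $\operatorname{Hom}(\mathcal L,\mathcal L^\#)=0$, and such that $\mathcal L$ and $\mathcal L^\#$ generate $\mathcal T$. Then the hyperbolic map $K(\mathcal L)\to GW^{[n]}(\mathcal T)$ is an equivalence, and $W^*(\mathcal T)=0$.

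**(W4)** *Cofinality* [HS, Appendix]. Let $\mathcal T'\subset\mathcal T$ be a dense triangulated subcategory stable under duality, and put $G=K_0(\mathcal T)/K_0(\mathcal T')$. There is a long exact sequence
$$\cdots\to W^n(\mathcal T')\to W^n(\mathcal T)\xrightarrow{\delta^n}\widehat H^n(G)\to W^{n+1}(\mathcal T')\to\cdots.$$
Here $\widehat H^n(G)=\{g:g^*=(-1)^ng\}/\{g+(-1)^ng^*\}$, and $\delta^n$ takes the class of the underlying object.

**(W5)** [BW] Let $U$ be a regular separated Noetherian scheme of pure dimension one, with generic points $\eta$ and closed points $x$. Then $W^2(U)=W^3(U)=0$. The groups $W^0(U)$ and $W^1(U)$ are the kernel and cokernel of the second residue map $\bigoplus_\eta W(k(\eta))\to\bigoplus_xW(k(x))$.

## 3. The derived equivalence

This section proves that (a), (b) and (c) are equivalent. It does not use $1/2$.

### 3.1. Rows and contractible complexes

Let $\mathcal C$ be the exact category of all complexes of vector bundles in degrees $[0,c]$. Let $e_j:\mathcal C\to\mathcal V$ be the functor $S\mapsto S_j$. Let $\Delta_0V\in\mathcal C$ be $V$ placed in degree $0$. There are adjunctions of exact functors
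$$\operatorname{Hom}(\Delta_jV,S)=\operatorname{Hom}(V,e_jS)\qquad(0\le j\le c),\tag{1}$$
$$\operatorname{Hom}(S,\Delta_jV)=\operatorname{Hom}(e_{j-1}S,V)\qquad(1\le j\le c).\tag{2}$$
They pass to bounded derived categories, and for $j\ge1$ they restrict to $\mathcal S$. By (1), each derived functor $\Delta_j$ is fully faithful, and
$$\operatorname{Hom}(\Delta_iP,\Delta_jQ)=0\qquad(i>j;\ P,Q\in D).\tag{3}$$

We call the complexes $e_jE$ the *rows* of $E$. By (T1), an object of $D^b(\mathcal S)$ or $D^b(\mathcal C)$ is zero exactly when all its rows are zero in $D$.

**Lemma 3.1.** *For $E\in D^b(\mathcal S)$ there are exact triangles*
$$\Delta_je_jE^{(j)}\to E^{(j)}\to E^{(j-1)}\qquad(j=c,\dots,1),\qquad E^{(c)}=E,$$
*with the following properties.*

1. *$e_iE^{(j)}=0$ for $i>j$.*
2. *$\operatorname{Hom}(\mathcal N,E^{(0)})=0$ and $e_0E^{(0)}\cong\operatorname{Tot}E$. In $D^b(\mathcal C)$ we have $E^{(0)}\cong\Delta_0\operatorname{Tot}E$.*
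3. *If all rows of $E$ are exact in degrees $\le0$, then so are all rows of each $E^{(j)}$.*

*Consequently $\mathcal N=\ker\operatorname{Tot}$, and $\mathcal N$ is thick.*

*Proof.* Define $E^{(j-1)}$ as the cone of the counit of (1). The counit is the identity on row $j$, and its source has no rows above $j$. This gives property 1 by descending induction.

Now (1) gives $\operatorname{Hom}(\mathcal N,E^{(0)})=0$. The counit $\Delta_0e_0E^{(0)}\to E^{(0)}$ is an isomorphism on every row. Since $\operatorname{Tot}\Delta_0=\mathrm{id}$ and $\operatorname{Tot}\Delta_j=0$ for $j\geq1$, property 2 follows. Property 3 holds because exactness in degrees $\le0$ is preserved by cones.

Finally, if $\operatorname{Tot}E=0$, then every row of $E^{(0)}$ vanishes, so $E\in\mathcal N$. ∎

The lemma also applies to $\mathcal C$, by taking $\Phi$ to be all closed sets. Hence the objects $\Delta_jQ$, for $0\le j\le c$, generate $D^b(\mathcal C)$. It follows that
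$$\operatorname{Tot}:\operatorname{Hom}_{D^b(\mathcal C)}(E,\Delta_0P)\xrightarrow{\ \sim\ }\operatorname{Hom}_D(\operatorname{Tot}E,P)\tag{4}$$
for all $E$ and $P$. Indeed, both sides vanish for $E=\Delta_jQ$ with $j\ge1$, and both are $\operatorname{Hom}(Q,P)$ for $j=0$.

### 3.2. Approximation by short complexes

**Lemma 3.2.** *Assume* (a), *and let $P\in D_\Phi$.*

1. *There is a morphism $F\to P$ in $D$, with $F\in\mathcal S$, that is surjective on $H_0$.*
2. *If $H_0(P)=0$ and $S\in\mathcal S$, then every $g:S\to P$ in $D$ is killed by a deflation of $\mathcal S$.*
3. *$P$ belongs to the triangulated subcategory of $D$ generated by $\mathcal S$.*

*Proof.* 1. Let $V(I)$ be the support of $P$. We first recall the standard argument that replaces $P$ by a quasi-isomorphic bounded complex of coherent sheaves supported on $V(I)$.

Suppose that the terms in degrees $>r$ are already supported there. Then so is the sheaf of cycles $Z_r(P)$. By Artin–Rees, $I^nP_r\cap Z_r(P)=0$ for large $n$. Thus $I^nP_r\to d(I^nP_r)$ is an acyclic subcomplex. Divide by it and continue downwards.

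Call the resulting complex $P'$. By (a) there is a surjection $H_0(F)\to Z_0(P')$ with $F\in\mathcal S$. The composite $F\to H_0(F)\to P'\cong P$ is the required morphism.

2. Complete $g$ to a triangle $Q\to S\to P$. The map $H_0(Q)\to H_0(S)$ is surjective. Applying part 1 to $Q$ gives $f:F\to S$ in $D$, surjective on $H_0$, with $F\in\mathcal S$ and $gf=0$.

Represent $f$ by chain maps $F\xleftarrow{\sim}G\to S$. Restrict both to $\tau_{\ge0}G$. As $F$ and $S$ vanish above degree $c$, both restrictions factor through $F'=\tau_{\le c}\tau_{\ge0}G$. This complex belongs to $\mathcal S$ by (T2).

Consider the chain map
$$F'\oplus\bigoplus_{j=1}^c\Delta_jS_j\longrightarrow S.$$
It is surjective in positive degrees. In degree $0$, its image contains $d(S_1)$ and surjects onto $H_0(S)$. It is therefore a deflation of $\mathcal S$. It kills $g$ because the added summands are zero in $D$.

3. After a shift, $P$ lies in degrees $[0,n]$. If $n\le c$, then $P\in\mathcal S$. Otherwise let $Q$ be the cone of a morphism $F\to P$ as in part 1.

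For each $x$, the map $H_0(F\otimes k(x))\to H_0(P\otimes k(x))$ is surjective. Since $c+1\le n$, the homology of $Q\otimes k(x)$ lies in degrees $[1,n]$. By (T2), $Q$ is represented in those degrees. Conclude by induction on $n$. ∎

The next lemma is the usual uniqueness argument for effaceable $\delta$-functors.

**Lemma 3.3.** *Let $u:D^b(\mathcal E)\to\mathcal T$ be a triangulated functor. Suppose that, for all $S,S'\in\mathcal E$:*

* *the map $\operatorname{Hom}(S,S'[n])\to\operatorname{Hom}(uS,uS'[n])$ is bijective for $n\le0$;*
* *for $n\ge1$, every morphism $uS\to uS'[n]$ is killed by the image of a deflation.*

*Then $u$ is fully faithful.*

*Proof.* Fix $S'$, and write the map as $a^n(S)\to b^n(S)$. Let $n\ge1$, and suppose that it is bijective in degree $n-1$ for all $S$.

An element of $b^n(S)$ is killed by a deflation $S_1\to S$, with kernel $S_2$ say. It is therefore the boundary of an element of $b^{n-1}(S_2)=a^{n-1}(S_2)$. This proves surjectivity.

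By (T1), an element $\xi\in a^n(S)$ is likewise the boundary of some $\eta\in a^{n-1}(S_2)$. If $\xi$ maps to zero, then $\eta$ comes from $b^{n-1}(S_1)=a^{n-1}(S_1)$. Hence $\xi=0$.

Since $\mathcal E$ generates $D^b(\mathcal E)$, the five lemma finishes the proof. ∎

**Proposition 3.4.** *Under* (a), *the functor $D^b(\mathcal S)\to D^b(\mathcal C)$ is fully faithful.*

*Proof.* Call $Y\in D^b(\mathcal C)$ *negligible* if every morphism $S\to Y$ with $S\in\mathcal S$ is killed by a deflation of $\mathcal S$. By Lemma 3.3, it suffices to show that $S'[n]$ is negligible for $S'\in\mathcal S$ and $n\ge1$.

Negligible objects are closed under extensions. Given a triangle $Y'\to Y\to Y''$, first kill the composite to $Y''$, then lift to $Y'$ and kill the lift.

Let $j\ge1$, and let $P\in D$ be exact in degrees $\le0$. We claim that $\Delta_jP$ is negligible. By (2), a morphism $S\to\Delta_jP$ corresponds to a morphism $S_{j-1}\to P$. By (T1), the latter is killed by a surjection of vector bundles $V\to S_{j-1}$. Pull back $\Delta_jV\to\Delta_jS_{j-1}$ along the unit $S\to\Delta_jS_{j-1}$. This gives a deflation of $\mathcal S$ whose component in degree $j-1$ is $V\to S_{j-1}$. By (2), it kills the original morphism.

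If $P\in D_\Phi$ and $H_0(P)=0$, then $\Delta_0P$ is negligible, by (4) and Lemma 3.2(2).

By Lemma 3.1, $S'[n]$ is an iterated extension of objects of these two kinds. ∎

### 3.3. Equivalence of the three conditions

**(a)⇒(c).** By Lemma 3.1, every object of $D^b(\mathcal S)/\mathcal N$ is isomorphic to an object $E'$ such that $\operatorname{Hom}(\mathcal N,E')=0$ and $E'\cong\Delta_0\operatorname{Tot}E'$ in $D^b(\mathcal C)$. For such $E'$ and any $E$, Proposition 3.4 and (4) give
$$\operatorname{Hom}_{D^b(\mathcal S)/\mathcal N}(E,E')=\operatorname{Hom}_{D^b(\mathcal S)}(E,E')=\operatorname{Hom}_{D^b(\mathcal C)}(E,E')=\operatorname{Hom}_D(\operatorname{Tot}E,\operatorname{Tot}E').$$
So the induced functor is fully faithful. Its essential image is triangulated and contains $\mathcal S$. By Lemma 3.2(3), it is $D_\Phi$.

**(c)⇒(b)** is clear.

**(b)⇒(a).** Let $M$ be coherent with support in $\Phi$, and put $I=\operatorname{Ann}M$. Choose surjections $V\to M$ and $V'\to I$ from vector bundles. Let $P$ be the tensor product of $V$ with the Koszul complex of $V'\to\mathcal O_X$. Then $P\in D_\Phi$ lies in nonnegative degrees, and $H_0(P)=V/IV$ surjects onto $M$.

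Write $P\cong\operatorname{Tot}E$, and replace $E$ by $E^{(0)}$. The rows of $E$ are now isomorphic to $P$ or to $0$, so they are exact in negative degrees. By (T1), we may assume that
$$E=(\cdots\to E_1\to E_0\to0),\qquad E_i\in\mathcal S.$$
The subcomplex $E_0\subset\operatorname{Tot}E$ contains the entire degree-zero term. Hence $H_0(E_0)$ surjects onto $H_0(P)$, and so onto $M$. ∎

## 4. Verifying the criterion

We now prove the remaining assertions of Theorem B.

**Codimension at least $c$.** Let $H$ be an ample line bundle, and let $V(I)$ have codimension at least $c$. Choose sections $s_i\in\Gamma(X,I\otimes H^{n_i})$ successively, for $1\le i\le c$. Require $s_i$ to be nonzero at each generic point of $V(s_1,\dots,s_{i-1})$ outside $V(I)$. Ampleness and homogeneous prime avoidance allow this.

By induction, every component of $V(s_1,\dots,s_i)$ lies in $V(I)$ or has codimension at least $i$. Thus the Koszul complex of $s_1,\dots,s_c$ is short, and its $H_0$ surjects onto $\mathcal O_X/I$. Tensoring with vector bundles gives (a).

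**A fixed closed set.** Every coherent sheaf supported on $Z=V(I)$ is a quotient of some $V\otimes\mathcal O_X/I^n$. It therefore suffices to find, for each $n$, a short complex whose $H_0$ surjects onto $\mathcal O_X/I^n$.

1. For a regular immersion, $\mathcal O_X/I^n$ locally has projective dimension at most $c$. Take a resolution of length $c$.
2. Let $Z$ be the zero locus of a section $s:X\to Y$, where $Y$ is the total space of the bundle. Since $Y$ is affine and of finite type over $X$, it satisfies our standing hypothesis. Let $J$ be the ideal of the zero section. By case 1, $\mathcal O_Y/J^n$ has a resolution $F$ of length $c$ by vector bundles. Then $s^*F$ is acyclic off $Z$, and $H_0(s^*F)=\mathcal O_X/I^n$.
3. Pull back a length $c$ resolution of $\mathcal O_X/I$ by the $e$-th power of Frobenius. The result is short and has $H_0=\mathcal O_X/I^{[p^e]}$. Take $p^e\ge n$.

This completes the proof of Theorem B. ∎

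**Proposition 4.1 (the length is optimal).** *Let $X=\operatorname{Spec}R$, and let $\Phi$ consist of the closed subsets of $V(I)$. Then* (a) *implies $H^i_I(R)=0$ for $i>c$. For the closed point of a local ring $A$, condition* (a) *holds exactly when $c\ge\dim A$.*

*Proof.* Given $n$, choose $F\to R/I^n$, surjective on $H_0$, with $F$ short. As in Lemma 3.2, replace $F$ by a complex of $I$-power torsion modules. A cycle whose class maps to $1$ gives, for some $n'\ge n$, a factorization $R/I^{n'}\to F\to R/I^n$ of the projection in the derived category.

Since $\operatorname{Ext}^i(F,R)=0$ for $i>c$, we get $\varinjlim\operatorname{Ext}^i(R/I^n,R)=0$. The last assertion follows from $H^{\dim A}_{\mathfrak m}(A)\ne0$ and from case 2 applied to a system of parameters. ∎

**Corollary 4.2 (dévissage to modules).** *Suppose that $\operatorname{depth}\mathcal O_{X,x}\ge c$ at every point of every member of $\Phi$. Let $\mathcal A_\Phi$ consist of the coherent sheaves with support in $\Phi$ and local projective dimension at most $c$. Then $D^b(\mathcal A_\Phi)\to D_\Phi$ is an equivalence if and only if* (a) *holds. In that case*
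$$W^n(\mathcal A_\Phi)\cong W^{n+c}_\Phi(X,L).$$

*Proof.* By the Peskine–Szpiro acyclicity lemma, short complexes are exactly the length $c$ resolutions of objects of $\mathcal A_\Phi$. Thus $H_0:\mathcal S\to\mathcal A_\Phi$ is exact. It carries $\#$ to the duality $\mathcal Ext^c(-,L)$, to which we give the induced double dual identification.

Under (a), Lemmas 3.2 and 3.3 show that $D^b(\mathcal A_\Phi)\to D_\Phi$ is an equivalence. Its composite with $H_0$ is $\operatorname{Tot}$. So $H_0$ gives a duality-preserving equivalence $D^b(\mathcal S)/\mathcal N\simeq D^b(\mathcal A_\Phi)$. Since $\operatorname{Tot}$ also preserves dualities (§5), the formula follows.

Conversely, represent the complex $P$ from the proof of (b)⇒(a) by a complex over $\mathcal A_\Phi$, and truncate it to nonnegative degrees. Its degree-zero term surjects onto $M$. ∎

## 5. Proofs of Theorems C and A

**Compatibility with duality.** Use the Koszul sign rule for complexes and for complexes of complexes. An element of outer degree $i$ and inner degree $j$ has total differential $d_{\rm out}+(-1)^id_{\rm in}$. For $x$ and $y$ of bidegrees $(i,j)$ and $(i',j')$, the formula
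$$x\otimes y\mapsto(-1)^{ji'}x\otimes y$$
defines an isomorphism $\operatorname{Tot}E\otimes\operatorname{Tot}E'\cong\operatorname{Tot}(E\otimes E')$.

This makes $\operatorname{Tot}$ a strong symmetric monoidal dg functor on bounded double complexes of vector bundles. All these objects are dualizable, so $\operatorname{Tot}$ preserves internal Homs and double dual maps. It therefore carries the $n$-th shift of $\#$ to the duality with values in $L[n+c]$.

By Theorem B and Lemma 3.1, we may apply (W2) to
$$\mathcal N\to D^b(\mathcal S)\to D_\Phi.\tag{5}$$

**Proof of Theorem C(1).** By (3) and additivity in $K$-theory, the functors $\Delta_j$ give $K(X)^c\simeq K(\mathcal N)$. The composite of this equivalence with $(e_1,\dots,e_c)$ is a unitriangular matrix. Thus $(e_1,\dots,e_c):K(\mathcal S)\to K(X)^c$ restricts to an equivalence on $K(\mathcal N)$. This splits the fibre sequence of (5).

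**Proof of Theorem C(2).** Write $c=2m$, and let $\mathcal L\subset\mathcal N$ be generated by the $\Delta_jV$ with $j>m$. We have
$$(\Delta_jV)^\#\cong\Delta_{c+1-j}\mathcal Hom(V,L).$$
So $\mathcal L^\#$ is generated by the $\Delta_jV$ with $1\le j\le m$. By (3) and (W3), $W^*(\mathcal N)=0$ and $K(\mathcal L)\simeq GW^{[n]}(\mathcal N)$. The isomorphism of Witt groups now follows from (5).

For the splitting, consider the composite
$$GW^{[n]}(\mathcal S)\xrightarrow{\rm forget}K(\mathcal S)\xrightarrow{(e_j)_{j>m}}K(X)^m.$$
The functors $e_j$ with $j>m$ vanish on $\mathcal L^\#$. Hence the restriction of this composite to $K(X)^m\simeq K(\mathcal L)\simeq GW^{[n]}(\mathcal N)$ is again unitriangular. It splits the fibre sequence of (5).

**Proof of Theorem C(3).** Write $c=2m+1$. We first show that $W^*(\mathcal C)=0$.

Let $\mathcal L\subset D^b(\mathcal C)$ be generated by the complexes concentrated in degrees $[0,m]$. Equivalently, it is generated by the images of $\Delta_0,\dots,\Delta_m$. Its dual is generated by the complexes in degrees $[m+1,c]$. By (1), $\operatorname{Hom}(\mathcal L,\mathcal L^\#)=0$. Brutal truncation shows that the two subcategories generate. So (W3) applies.

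Now compare (5) with the sequence $\mathcal N\to D^b(\mathcal C)\to D$, which is (5) for the family of all closed sets. The two categories $\mathcal N$ agree by Proposition 3.4. The boundary map of the second sequence is an isomorphism
$$W^{n+c}(X,L)\cong W^{n+1}(\mathcal N).$$
By naturality, it identifies the boundary map of (5) with the map forgetting supports. This gives the long exact sequence.

It remains to describe the kernel. The subcategory $\mathcal M=\Delta_{m+1}D\subset\mathcal N$ is thick and stable under duality. Let $\mathcal L'$ be generated by the $\Delta_jV$ with $j>m+1$. By (3), $\operatorname{Hom}(\mathcal L',\mathcal M)=0$, so morphisms out of $\mathcal L'$ are unchanged in $\mathcal N/\mathcal M$.

Now (3) and (W3) give $W^*(\mathcal N/\mathcal M)=0$. Hence $W^*(\mathcal M)\cong W^*(\mathcal N)$. By (W1), the even Witt groups of $\mathcal M$ consist of classes of forms on the complexes $\Delta_{m+1}V$. ∎

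**Proof of Theorem A.** A system of parameters verifies case 2 of Theorem B. For even $c$, apply Theorem C(2) and (W1).

For odd $c$, the integer $i$ is odd, and Theorem C(3) gives an exact sequence
$$W^{i-1}(A)\to W^\varepsilon(\mathcal S^c_{\mathfrak m})\to W^i_{\mathfrak m}(A)\to W^i(A)=0.$$
The first term vanishes unless $i\equiv1\pmod4$. In that case its image is described by Theorem C(3). ∎

## 6. Proof of Theorem D

Let $A$ be a Noetherian local ring of positive dimension, with punctured spectrum $U$. Put $\mathcal Q=D/D_{\mathfrak m}$. By [TT, §5.2], $\mathcal Q$ is a dense subcategory of the perfect complexes on $U$, and $K_0(\mathcal Q)=\mathbb Z[\mathcal O_U]\subset K_0(U)$.

With $G=K_0(U)/\mathbb Z[\mathcal O_U]$, results (W2) and (W4) give exact sequences
$$W^{n-1}(A)\to W^{n-1}(\mathcal Q)\to W^n_{\mathfrak m}(A)\to W^n(A)\to W^n(\mathcal Q),\tag{6}$$
$$0\to\operatorname{coker}\delta^{n-1}\to W^n(\mathcal Q)\to\ker\delta^n\to0,\tag{7}$$
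where $\delta^n:W^n(U)\to\widehat H^n(G)$.

### 6.1. Surfaces

Let $A$ be as in Theorem D(1). Henselization does not change $D_{\mathfrak m}$ or its duality [TT, §2.6], so we replace $A$ by its henselization.

Then $U$ is regular of dimension one. Its $r$ components are punctured spectra of normal henselian local rings with residue field $\mathbb C$. In particular, every unit on $U$ is a square.

Write $H^i$ for cohomology with $\mathbb Z/2$ coefficients. Artin's comparison theorem for higher direct images gives $H^i_{\text{ét}}(U)\cong H^i(\Lambda)$, so these groups are finite. Put $C=\operatorname{Pic}U$. Kummer theory gives $H^1(U)\cong C[2]$ and an inclusion $C/2\subset H^2(U)$. Let $B$ be the cokernel of this inclusion.

**Step 1: the Witt groups of $U$.** The fields $k(\eta)$ and $k(x)$ in (W5) have transcendence degrees two and one over $\mathbb C$. Therefore $I^3k(\eta)=0$, $I^2k(x)=0$ and $H^3(k(\eta))=0$, where $I$ denotes the fundamental ideal.

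Filter the residue map by powers of $I$. By Merkurjev's theorem and the compatibility of residues, its graded pieces are the cohomological residue maps
$$\partial_q:\bigoplus_\eta H^q(k(\eta))\to\bigoplus_xH^{q-1}(k(x)),\qquad q=0,1,2.$$
The étale localization sequence computes their kernels and cokernels:

| $q$ | $\ker\partial_q$ | $\operatorname{coker}\partial_q$ |
|---|---|---|
| 0 | $(\mathbb Z/2)^r$ | $0$ |
| 1 | $C[2]$ | $C/2$ |
| 2 | $B$ | $H^3(U)$ |

Every element of these kernels lifts to an unramified Witt class. For $q=0$, use $\langle1\rangle$ on each component. For $q=1$, use $\langle1,-a\rangle$, where $a$ has even valuations. For $q=2$, the filtration has ended. Hence
$$|W^0(U)|=2^r\,|C[2]|\,|B|,\qquad 0\to H^3(U)\to W^1(U)\to C/2\to0.\tag{8}$$
The last map sends a family of forms $(\phi_x)$ to $\sum\operatorname{rank}(\phi_x)[x]$.

**Step 2: the Witt groups of $\mathcal Q$.** Rank and determinant give $K_0(U)=\mathbb Z^r\oplus C$. Thus $G=\mathbb Z^{r-1}\oplus C$, and duality acts by $+1$ on the first summand and by $-1$ on the second. Consequently
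$$\widehat H^{\rm even}(G)=(\mathbb Z/2)^{r-1}\oplus C[2],\qquad\widehat H^{\rm odd}(G)=C/2.$$

The map $\delta^0$ is surjective: use $\langle1\rangle$ on individual components and forms on line bundles of order two. So $|\ker\delta^0|=2|B|$. The map $\delta^1$ is the surjection in (8). Since $W^2(U)=W^3(U)=0$, sequence (7) gives
$$|W^0(\mathcal Q)|=2|H^2(U)|,\quad W^1(\mathcal Q)\cong H^3(U),\quad W^2(\mathcal Q)=0,\quad W^3(\mathcal Q)\cong(\mathbb Z/2)^{r-1}\oplus C[2].$$

**Step 3: the groups with support.** The group $W^0(A)=\mathbb Z/2$ injects into $W^0(\mathcal Q)$, as the rank shows. The other Witt groups of $A$ vanish. By (6),
$$W^1_{\mathfrak m}(A)\cong W^0(\mathcal Q)/(\mathbb Z/2),\qquad W^n_{\mathfrak m}(A)\cong W^{n-1}(\mathcal Q)\quad(n=0,2,3).$$
All these groups are killed by 2, because $-1$ is a square. Their orders therefore determine them, and the four formulas follow.

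**Step 4: the comparison map.** Suppose that $A$ is Gorenstein. Then $A$ is normal, so $r=1$ and $W^2_{\mathfrak m}(A)=\mathbb Z/2$. The coherent group $\widetilde W^2_{\mathfrak m}(A)=\mathbb Z/2$ is detected by the Euler characteristic modulo 2, which is unchanged by henselization.

By naturality of localization, it suffices to find an element of $\ker\delta^1\subset W^1(U)$ whose boundary in $\widetilde W^2_{\mathfrak m}(A)$ is nonzero.

Choose a height one prime $\mathfrak p$. Put $R=A/\mathfrak p$ and $\omega=\operatorname{Ext}^1_A(R,A)$. Then $\omega$ is a torsion-free $R$-module of rank one, and it is the dual of $R$ for $\mathbf R\mathrm{Hom}_A(-,A[1])$. Any nonzero map $\phi:R\to\omega$ is symmetric, as can be checked at the generic point. It defines a class in $W^1(U)$ with boundary $\operatorname{length}(\operatorname{coker}\phi)$ modulo 2.

The normalization of $R$ is finite over $R$ and is a discrete valuation ring with residue field $\mathbb C$. Choose $0\ne a\in R$ of odd valuation. Then $\operatorname{length}(R/aR)$ is odd. The class of $\phi\perp a\phi$ has even rank, so it lies in $\ker\delta^1$. Its boundary is
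$$2\operatorname{length}(\operatorname{coker}\phi)+\operatorname{length}(R/aR)\equiv1\pmod 2.$$
Hence $\kappa^2$ is an isomorphism.

Finally, Corollary 4.2 gives $W^-(\mathcal A)\cong W^0_{\mathfrak m}(A)\cong H^1(\Lambda)$. By Poincaré duality, this vanishes exactly when the connected closed 3-manifold $\Lambda$ is a mod 2 homology sphere. ∎

### 6.2. Higher dimensions

**Lemma 6.1.** *For any Noetherian local ring $A$ of positive dimension containing $1/2$, the group $\operatorname{Pic}(U)[2]$ is a subquotient of $W^0_{\mathfrak m}(A)$.*

*Proof.* The determinant induces a map $\widehat H^2(G)\to\operatorname{Pic}(U)[2]$. It is surjective because a line bundle of order two is self-dual.

By (W1), elements of $W^2(U)$ are represented by symplectic bundles, and these have trivial determinant. So $\operatorname{coker}\delta^2$ surjects onto $\operatorname{Pic}(U)[2]$. By (7), (6) and $W^3(A)=0$, we have injections
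$$\operatorname{coker}\delta^2\hookrightarrow W^3(\mathcal Q)\hookrightarrow W^0_{\mathfrak m}(A).\qquad∎$$

**Lemma 6.2.** *Let $A$ be Cohen–Macaulay of dimension $d$, and let $A'=A[t]_{(\mathfrak m,t)}$, with maximal ideal $\mathfrak m'$. Then $W^{d+j}_{\mathfrak m}(A)$ is a direct summand of $W^{d+1+j}_{\mathfrak m'}(A')$.*

*Proof.* By Corollary 4.2, we may work with the module categories $\mathcal A$ and $\mathcal A'$. Put $H=H^d_{\mathfrak m}(A)$. Since $\mathbf R\Gamma_{\mathfrak m}A[d]\cong H$, the duality on $\mathcal A$ is $\operatorname{Hom}_A(-,H)$, with evaluation as its double dual map. The corresponding module for $A'$ is $H'=H\otimes_A(A[t^{\pm1}]/A[t])$.

Letting $t$ act as zero gives an exact functor $\mathcal A\to\mathcal A'$. Restriction of scalars gives an exact functor $\mathcal A'\to\mathcal A$, because $A'$ is flat over $A$ with the same residue field.

Taking the coefficient of $t^{-1}$ gives $\operatorname{Hom}_{A'}(M,H')\cong\operatorname{Hom}_A(M,H)$ for $M\in\mathcal A'$. The inverse sends $f$ to $x\mapsto\sum_{i\ge0}f(t^ix)t^{-i-1}$. Thus both functors preserve dualities, and their composite on $\mathcal A$ is the identity. ∎

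**Proof of Theorem D(2).** The target of $\kappa^{d+j}$ has order two for $j=0$ and vanishes otherwise. We give examples in which the source is larger. Adjoining a variable preserves normality and the Gorenstein property, so by Lemma 6.2 it suffices to treat the smallest stated dimension.

We use the following observation. Let a finite group $\Gamma$ act $\mathbb C$-linearly on a normal complex singularity $R$ of dimension at least two, freely on the punctured spectrum. For $A=R^\Gamma$, descent gives an injection $\operatorname{Hom}(\Gamma,\mathbb C^\times)\to\operatorname{Pic}U$. Indeed, a trivialization of the line bundle of a character $\chi$ extends by normality to a unit of $R$ that transforms by $\chi$. Reducing modulo the maximal ideal gives $\chi=1$.

* **$j=2,3$ and $d=2$.** Take the singularity $xy=z^2$, whose link is $\mathbb{RP}^3$. Part 1 gives $W^0_{\mathfrak m}(A)\cong W^1_{\mathfrak m}(A)\cong\mathbb Z/2$.
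* **$j=1$ and $d=3$.** Take the quotient of the cone $x_0^4+x_1^4+x_2^4+x_3^4=0$ by $\pm1$. The cone is Gorenstein with $a$-invariant zero, so its second Veronese ring is Gorenstein. Lemma 6.1 gives $W^0_{\mathfrak m}(A)\ne0$.
* **$j=0$ and $d=4$.** Let the quaternion group $Q_8\subset SL_2(\mathbb C)$ act diagonally on $\mathbb C^2\oplus\mathbb C^2$. The action is free off the origin and has determinant one, so the quotient is normal and Gorenstein. The character group is $(\mathbb Z/2)^2$. Lemma 6.1 shows that $W^+(\mathcal A)\cong W^0_{\mathfrak m}(A)$ has at least four elements. ∎
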